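\documentclass[preprint,3p,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\cG}{\mathcal G}\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}\newcommand{\R}{\mathbb R}
\newcommand{\dn}{\partial_{\mathbf n}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\begin{document}
\begin{frontmatter}
\title{Sharp convergence orders of linear unconditionally energy stable\\ SAV-GL schemes for gradient flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The SAV-GL schemes of Tan and Tang combine a scalar auxiliary variable (SAV), a general linear time discretization (GLTD) and a $\nu$-point extrapolation. Under algebraic and diagonal stability they are known to converge with order $\min\{\hat q,\nu\}$, where $\hat q$ is the generalized stage order. We remove diagonal stability and obtain sharp orders. Let the GLTD have order $p$ and stage order $q$. The usual extrapolation gives order $\min\{p,q+1,\nu\}$. If each stage is extrapolated from its own past values, the scheme keeps its energy law, still needs one linear solve per step, and has order $\min\{p,\nu\}$ for periodic problems. The $s$-stage Gauss scheme thus reaches order $2s$ instead of $s$. With Neumann conditions on a smooth domain the order is $\min\{p,\nu,q+\frac{15}4\}$ for the Allen-Cahn equation and $\min\{p,\nu,q+\frac{19}8\}$ for the Cahn-Hilliard equation. Lower bounds show that the terms $q+1$, $\nu$, $q+\frac{15}4$ and $q+\frac{19}8$ cannot be improved.
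\end{abstract}
\begin{keyword}
Gradient flows\sep scalar auxiliary variable\sep general linear time discretization\sep algebraic stability\sep order reduction.
\end{keyword}
\end{frontmatter}

\section{Introduction}

Phase field models and many other dissipative equations are gradient flows
\begin{equation}\label{gf}
u_t=\cG\mu,\qquad \mu=\delta\mathcal F/\delta u,
\end{equation}
with a free energy $\mathcal F$ and a symmetric non-positive operator $\cG$. Their solutions satisfy $\frac{d}{dt}\mathcal F(u)=(\mu,\cG\mu)\le0$. A discrete version of this law can be obtained by convex splitting \cite{Eyre}, by energy quadratization \cite{Yang}, or by the scalar auxiliary variable (SAV) technique \cite{SXY}. The last one has produced linear schemes of arbitrarily high order.

Akrivis, Li and Li \cite{ALL} combined the SAV technique with algebraically stable Runge-Kutta (RK) methods and extrapolation, and proved order $s$ for $s$-stage schemes. A fully discrete estimate of that order is given in \cite{TWY}. Tan and Tang \cite{TT} extended the construction to general linear time discretizations (GLTDs). They proved that the resulting SAV-GL schemes are energy stable if the GLTD is algebraically stable. If it is also diagonally stable, they proved order $\min\{\hat q,\nu\}$ for the $L^2$ gradient flow, where $\hat q$ is the generalized stage order and $\nu$ is the number of extrapolation points. They observed numerically that one more point raises the order of Radau IIA schemes from $s$ to $s+1$ \cite[Remark 4.6]{TT}. Their sequel \cite{TT2} treats energy stability for a family of two-step schemes.

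All these orders are tied to the stage order, although the classical order $p$ of the Gauss method is $2s$. The schemes in \cite{GZW,GCW} recover accuracy by solving additional predictor equations in every step. For ordinary differential equations (ODEs), Sato, Miyatake and Butcher \cite{SMB} showed that a linearly implicit scheme of this type has order $p$ if its predictor is accurate enough, and noted that extrapolation from the last step gives only $s+1$. For fully implicit RK methods, order $p$ was proved under compatibility conditions in \cite{OW,KL}, while boundary conditions are known to cause fractional orders \cite{OR,LO93,LO95}.

The aim of this paper is to find the true order of the SAV-GL schemes, assuming only algebraic stability of the GLTD. Let $q$ be its stage order. We consider the usual extrapolation, called (E1), and the extrapolation of each stage from its own past values, called (E2). Theorem \ref{main} gives the following $L^2$ convergence orders.
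\begin{center}
\begin{tabular}{lcc}
\toprule
 & (E1) & (E2)\\ \midrule
periodic conditions & $\min\{p,\nu,q+1\}$ & $\min\{p,\nu\}$\\
Neumann conditions, Allen-Cahn & $\min\{p,\nu,q+1\}$ & $\min\{p,\nu,q+\frac{15}4\}$\\[2pt]
Neumann conditions, Cahn-Hilliard & $\min\{p,\nu,q+1\}$ & $\min\{p,\nu,q+\frac{19}8\}$\\ \bottomrule
\end{tabular}
\end{center}
The first column proves the order observed in \cite{TT}. The second shows that the classical order is attainable with one linear solve per step. Theorems \ref{low1} and \ref{low2} give matching lower bounds. In particular, the classical order can fail on a disk.

The proof compares the scheme with an approximate solution obtained by applying the classical order conditions to the frequencies resolved by the time step. The remaining frequencies are handled by a stationary correction. This correction is a variant of the summation by parts device of \cite{BHV,LO95}, and the stability argument is an energy estimate in the spirit of \cite{LO95,ALL,TT}.

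The paper is organized as follows. Section \ref{s2} describes the schemes. Section \ref{s3} proves their unique solvability and recalls the energy law. Section \ref{s4} contains the error estimates, Section \ref{s5} the lower bounds, and Section \ref{s6} a fully discrete estimate. Section \ref{s7} concludes.

\section{SAV-GL schemes for gradient flows}\label{s2}

\subsection{General linear time discretizations}

Let $\tau=T/K$ and $t_n=n\tau$. For $y'=f(t,y)$, a GLTD with $s$ stages and $r$ external quantities reads
\begin{equation}\label{gl}
Y_n=\tau D_{11}\dot Y_n+D_{12}y^{[n]},\qquad y^{[n+1]}=\tau D_{21}\dot Y_n+D_{22}y^{[n]},
\end{equation}
where $\dot Y_{n,i}=f(t_n+c_i\tau,Y_{n,i})$. The vector $y^{[n]}$ approximates $\hat y(t_n)$, where
\[
\hat y(t)=\hat y(t;\tau)=\sum_{j=0}^p\tau^jw_jy^{(j)}(t),\qquad w_j\in\R^r .
\]
For an RK method, $r=1$ and $\hat y=y$. We write $y(t+c\tau)$ for the vector with entries $y(t+c_i\tau)$, and define $\delta_k\in\R^s$ by the Taylor expansion
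\begin{equation}\label{delta}
\tau D_{11}y'(t+c\tau)+D_{12}\hat y(t)-y(t+c\tau)\sim\sum_{k\ge0}\tau^k\delta_ky^{(k)}(t).
\end{equation}

\begin{definition}
The GLTD has \emph{order} $p$ if, for every smooth ODE, one step from $\hat y(t)$ gives $\hat y(t+\tau)+O(\tau^{p+1})$. It has \emph{stage order} $q$, with $1\le q\le p$, if $\delta_0=\dots=\delta_q=0$.
\end{definition}

The Taylor coefficients of the local error are combinations of elementary differentials, with weights depending only on the method. Order $p$ means that the weights vanish up to order $p$ \cite[II.2, III.8]{HNW}. Hence these Taylor coefficients also vanish for smooth ODEs in a Banach space.

\begin{definition}[\cite{BB}]
The GLTD is \emph{algebraically stable} if there are a symmetric positive definite $G\in\R^{r\times r}$ and a positive definite diagonal $H\in\R^{s\times s}$ such that
\begin{equation}\label{as}
|e|_G^2+2(D_{11}v+D_{12}e,v)_H-|D_{21}v+D_{22}e|_G^2\ge0\qquad\text{for all }e\in\R^r,\ v\in\R^s .
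\end{equation}
\end{definition}

The matrix of this quadratic form is the matrix $M$ of \cite[Definition 2.1]{TT}. As in the error analysis of \cite{TT}, we take $H$ positive. A stage of weight zero would enter neither the output nor the stages of positive weight in \eqref{gl}.

\begin{remark}\label{qhat}
If the generalized stage order is $\hat q$, then $p\ge q\ge\hat q$ after a change of $w_{\hat q}$. Indeed, the defects in \cite[Definition 2.3]{TT} vanish below order $\hat q$ already with the given $w_j$. Apply that definition to $y=t^{\hat q}/\hat q!$ and divide the corrections of the external values by $\tau^{\hat q}$. Averaging over $n$ and letting $\tau\to0$ along a subsequence gives a constant vector. Adding it to $w_{\hat q}$ removes the defects of order $\hat q$. So the orders obtained below are never less than $\min\{\hat q,\nu\}$.
\end{remark}

\subsection{Semi-discrete SAV-GL schemes}

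Let $\Omega$ have dimension at most three. We consider two cases:
\begin{itemize}
\item[(P)] $\Omega$ is a box, with periodic boundary conditions;
\item[(N)] $\Omega$ is a bounded smooth domain, with homogeneous Neumann boundary conditions.
\end{itemize}
Neumann problems on a box reduce to (P) by even reflection. Let $\Delta$ be the corresponding self-adjoint Laplacian. For $\alpha\in\R$, let $X_\alpha$ be the space with norm $\|v\|_\alpha=\|(1-\Delta)^{\alpha/2}v\|_{L^2}$. For integers $\alpha\ge0$ this norm is equivalent to the $H^\alpha$ norm on $X_\alpha$. In case (N),
\[
X_1=H^1,\qquad X_j=\{v\in H^j:\dn v=0\}\ \ (j=2,3),\qquad X_4=\{v\in H^4:\dn v=\dn\Delta v=0\}.
\]
We fix $m=3$ in case (N), and any integer $m\ge3$ in case (P).

The free energy is $\mathcal F(u)=\frac12(\cL u,u)+\int_\Omega F(u)\,dx$, where $F\in C^\infty(\R)$ and $|\Omega|\inf F+C_0>0$ for a constant $C_0$. We assume that $\cL=\ell(-\Delta)$ and $\cG=-g(-\Delta)$, where $\ell$ and $g$ are nonzero polynomials, non-negative on $[0,\infty)$, and
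\[
b:=\deg\ell\ge1,\qquad a:=\deg\ell+\deg g\le\min\{2b,3\}.
\]
Thus $\cA:=-\cG\cL\ge0$ has order $2a$. The Allen-Cahn, Cahn-Hilliard and phase field crystal equations have $(a,b)=(1,1)$, $(2,1)$ and $(3,2)$, the last with $\cL=(1+\Delta)^2$. Put
\[
z=\Big(\int_\Omega F(u)\,dx+C_0\Big)^{1/2},\qquad W(u)=F'(u)\Big(\int_\Omega F(u)\,dx+C_0\Big)^{-1/2},\qquad y=(u,z).
\]
With $\cN(y)=zW(u)$ and $\mu(y)=\cL u+\cN(y)$, equation \eqref{gf} becomes
\[
u'=\cG\mu(y),\qquad z'=\tfrac12(W(u),u').
\]
The space $X_m$ is an algebra and is preserved by composition with smooth functions. So $W:X_m\to X_m$ is smooth, with derivatives bounded on bounded sets. On bounded subsets of $X_m$ it is also Lipschitz for the $L^2$ norm.

The SAV-GL scheme is \eqref{gl} for $Y_n=(U_n,Z_n)$ and $y^{[n]}=(u^{[n]},z^{[n]})$, with
\begin{equation}\label{sav}
\dot U_n=\cG\mu_n,\qquad \mu_n=\cL U_n+Z_nW(\bar U_n),\qquad \dot Z_n=\tfrac12\big(W(\bar U_n),\dot U_n\big).
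\end{equation}
Matrices act on the stage index. Operators, products and the inner product in \eqref{sav} act stage by stage. We write $\|y\|_\alpha=\|u\|_\alpha+|z|$, and norms of vectors are sums over their entries.

For $n\ge n_0$, with a fixed $n_0\ge1$, the values $\bar U_n$ are given by one of two rules.
\begin{itemize}
\item[(E1)] $\bar U_n$ is a linear combination, with constant coefficients, of the entries of $U_{n-1},\dots,U_{n-n_0}$ and $u^{[n]},\dots,u^{[n-n_0]}$. When these are replaced by the values $u(t_j+c\tau)$ and $\hat u(t_j)$ of a smooth function, the result is $u(t_n+c\tau)+O(\tau^\nu)$, where $\nu\ge1$. This includes the extrapolations of \cite{ALL,TT}.
\item[(E2)] $n_0=\nu$, and each stage is extrapolated by the backward difference formula
\[
\bar U_{n,i}=\sum_{l=1}^\nu(-1)^{l-1}\binom\nu lU_{n-l,i},\qquad i=1,\dots,s .
\]
\end{itemize}
Rule (E1) approximates the exact solution, from which the stages differ by $O(\tau^{q+1})$. Rule (E2) approximates the stages themselves. Accordingly we put
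\[
\hat\nu=\min\{\nu,q+1\}\ \text{ for (E1)},\qquad \hat\nu=\nu\ \text{ for (E2)}.
\]

\section{Unconditional energy stability}\label{s3}

From now on the GLTD is algebraically stable. The next lemma replaces diagonal stability. It does not require $D_{11}$ to be invertible.

\begin{lemma}\label{alg}
The following hold, with $C$ independent of $x\ge0$.
\begin{itemize}
\item[(i)] $D_{12}=D_{11}K_1$ and $D_{21}=K_2D_{11}$ for some matrices $K_1,K_2$.
\item[(ii)] $I+xD_{11}$ is invertible, and $|(I+xD_{11})^{-1}D_{11}|\le C/(1+x)$.
\item[(iii)] There is a linear map $\R^s\ni\eta\mapsto(e,E,v)$, depending on $x$, such that
\[
E=D_{11}v+D_{12}e,\qquad e=D_{21}v+D_{22}e,\qquad v=-x(E+\eta),
\]
and $|E|\le C|\eta|$, $|e|+|v|\le C(1+x)|\eta|$.
\end{itemize}
\end{lemma}

\begin{proof}
A vector at which the form \eqref{as} vanishes lies in $\ker M$.

(i) If $D_{11}v=0$, then \eqref{as} with $e=0$ gives $D_{21}v=0$. This yields $K_2$. Moreover $(0,v)\in\ker M$, which says $D_{12}^THv=D_{11}^THv=0$. So the ranges of $D_{11}$ and $D_{12}$ are $H$-orthogonal to $\ker D_{11}$. By dimension, the range of $D_{11}$ is the whole orthogonal complement. This yields $K_1$.

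(ii) By \eqref{as}, $(D_{11}v,v)_H\ge0$, so $|(I+xD_{11})^{-1}|_H\le1$. Now use $x(I+xD_{11})^{-1}D_{11}=I-(I+xD_{11})^{-1}$.

(iii) For $x=0$ take the zero map. Let $x>0$ and $\mathcal K=\ker D_{12}\cap\ker(I-D_{22})$. For any solution, \eqref{as} gives $0\le(E,v)_H=-x(E,E+\eta)_H$. Hence $|E|_H\le|\eta|_H$ and $|v|\le Cx|\eta|$. If $e\in\mathcal K^\perp$, then
\[
|e|\le C\big(|D_{12}e|+|(I-D_{22})e|\big)\le C(|E|+|v|),
\]
and the bounds follow. It remains to find a solution with $e\in\mathcal K^\perp$. For $e_0\in\mathcal K$ we have $(e_0,0)\in\ker M$, which says $e_0^TG(I-D_{22})=0$ and $e_0^TGD_{21}=0$. Therefore
\[
(e,v)\mapsto\big(G(e-D_{22}e-D_{21}v),\ v+x(D_{11}v+D_{12}e)\big)
\]
maps $\mathcal K^\perp\times\R^s$ into itself. It is injective by the bounds with $\eta=0$, hence bijective. Take the preimage of $(0,-x\eta)$.
\end{proof}

We apply \eqref{as} and Lemma \ref{alg} to functions by expanding them in eigenfunctions of $\Delta$. The energy inequality in the next theorem is \cite[Theorem 3.1]{TT}.

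\begin{theorem}\label{energy}
Let $\tau>0$, and let the entries of $u^{[n]}$ and $\bar U_n$ lie in $X_m$. Then \eqref{gl}, \eqref{sav} has a unique solution. The entries of $U_n$ lie in $X_{m+2b}$, those of $u^{[n+1]}$ lie in $X_m$, and
\[
\tfrac12(\cL u^{[n+1]},u^{[n+1]})_G+|z^{[n+1]}|_G^2\le\tfrac12(\cL u^{[n]},u^{[n]})_G+|z^{[n]}|_G^2+\tau(\mu_n,\cG\mu_n)_H .
\]
\end{theorem}

\begin{proof}
For given $Z_n$, the equation for $U_n$ is solved by
\[
U_n=(I+\tau D_{11}\cA)^{-1}D_{11}\big(K_1u^{[n]}+\tau Z_n\cG W(\bar U_n)\big).
\]
This lies in $X_{m+2b}$ by Lemma \ref{alg}(ii). Also $u^{[n+1]}=K_2(U_n-D_{12}u^{[n]})+D_{22}u^{[n]}$ lies in $X_m$. The energy inequality follows from \eqref{as}, since
\[
(\cL U_n,\dot U_n)_H+2(Z_n,\dot Z_n)_H=(\mu_n,\cG\mu_n)_H .
\]
Eliminating $U_n$ leaves an $s\times s$ linear system for $Z_n$, so it suffices to prove uniqueness. If $y^{[n]}=0$, the energy inequality forces $\cG\mu_n=0$. Then $\dot Y_n=0$ and $Y_n=0$.
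\end{proof}

\section{Error estimates}\label{s4}

Define
\begin{equation}\label{kappa}
\kappa=\min\{p,\hat\nu\}\ \text{ in case (P)},\qquad
\kappa=\min\Big\{p,\hat\nu,q+1+\frac{4b+7}{4a}\Big\}\ \text{ in case (N)}.
\end{equation}
As in \cite{TT}, we assume a smooth solution and an accurate start.
\begin{itemize}
\item[$\mathcal H_1$:] The solution satisfies $u\in C^\infty(\bar\Omega\times J)$ and the boundary conditions $u(t)\in X_{2a}$. Here $J$ is a fixed compact interval containing all times $t_n$ and $t_n+c_i\tau$ that occur.
\item[$\mathcal H_2$:] $\|y^{[0]}-\hat y(0)\|_m\le C\tau^\kappa$. In the steps $n<n_0$, the values $\bar U_n$ are chosen so that $\|\bar U_n\|_m\le C$ and $\|\bar U_n-U_n\|_m\le C\tau^\kappa$.
\end{itemize}
Remark \ref{start} shows how to choose these $\bar U_n$ by linear solves. Throughout, $\tau$ is small, and constants do not depend on $\tau$ or $n$.

\subsection{Local error analysis}

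Let $h=\tau^{1/(2a)}$. Let $P$ be the spectral projection onto $\{1-\Delta\le h^{-2}\}$, and let $Q=I-P$. We fix a half-integer $\vartheta$ and put
\[
\sigma=\vartheta+2b,\qquad \gamma=q+1+\frac{\sigma}{2a},\qquad \omega_k(\alpha)=\tau^k+\tau^\gamma h^{-\alpha}.
\]
In case (N) we take $\vartheta=7/2$, so that $\gamma$ is the last entry in \eqref{kappa}. In case (P) we take $\vartheta>m$ so large that $\omega_p(m+a)\le2\tau^p$. In both cases $2a\le m+a<\sigma$. Note that
\begin{equation}\label{om}
\tau^\gamma=\tau^{q+1}h^\sigma,\qquad \tau\omega_k(\alpha+2a)=\omega_{k+1}(\alpha),\qquad \tau\le h^2 .
\end{equation}
The letter $\alpha$ denotes an integer from now on. For a half-integer $\beta$ define
\[
[v]_\beta=h^{-1/2}\|Qv\|_{\beta-1/2}+h^{1/2}\|Pv\|_{\beta+1/2}.
\]
The definitions of $P$ and $Q$ give
\begin{gather}
\|Qv\|_\alpha\le h^{\beta-\alpha}[v]_\beta\ \ (\alpha<\beta),\qquad \|Pv\|_\alpha\le h^{\beta-\alpha}[v]_\beta\ \ (\alpha>\beta),\label{PQ}\\
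[v]_\beta\le2h^{-1/2}\|v\|_{\beta-1/2},\qquad [v]_\beta\le2h^{1/2}\|v\|_{\beta+1/2}.\label{PQ2}
\end{gather}

\begin{lemma}\label{layer}
Let $v\in C^\infty(\bar\Omega)$ be periodic in case (P), and satisfy $\dn v=0$ in case (N). Then $[v]_\vartheta$ is bounded, uniformly in $h$, by a $C^k$ norm of $v$. Under $\mathcal H_1$, the quantities $\|u^{(i)}\|_{\sigma-1/2}$ and $[u^{(i)}]_\sigma$ are bounded for every time derivative $u^{(i)}$.
\end{lemma}

\begin{proof}
Case (P) follows from \eqref{PQ2}. In case (N), let $\varrho$ be the distance to $\partial\Omega$ and $x^*$ the nearest boundary point. Let $\phi$ be a smooth cutoff equal to $1$ near $0$, and put
\[
v_2(x)=-\tfrac16\varrho^3\phi(\varrho/h)\,(\dn\Delta v)(x^*).
\]
Then $\dn v_2=0$, $\dn\Delta v_2=\dn\Delta v$ and $\|v_2\|_{H^j}\le Ch^{7/2-j}$ for $j\le4$. Hence $\|v_2\|_3\le Ch^{1/2}$, and $v-v_2\in X_4$ with $\|v-v_2\|_4\le Ch^{-1/2}$. Now apply \eqref{PQ2} to the two parts.

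Next, $\dn\cL u=0$ in case (N). If $a>b$, this follows from $u\in X_{2a}$. If $a=b$, then $g$ is a positive constant and $\cL u=-u_t/g-F'(u)$. So the first assertion applies to $\cL u^{(i)}$. The second follows because $\cL$ is elliptic of order $2b$.
\end{proof}

We also need a product estimate. Let $\mathcal M$ be a time derivative, of any order $\ge0$, of the $j$-linear map $\cN^{(j)}(y(t))$ or $W^{(j)}(u(t))$, where $j\ge1$. Then
\begin{equation}\label{tame}
\|\mathcal M[v_1,\dots,v_j]\|_\alpha\le C\sum_{l}\|v_l\|_\alpha\prod_{i\ne l}\|v_i\|_2,\qquad 0\le\alpha<\vartheta .
\end{equation}
Indeed, each term is built from products of the arguments with a smooth coefficient, and from integrals of such products. Products preserve the condition $\dn v=0$. So \eqref{tame} follows from $X_2\subset L^\infty$ and Moser's inequality $\|vw\|_{H^\alpha}\le C(\|v\|_{H^\alpha}\|w\|_\infty+\|v\|_\infty\|w\|_{H^\alpha})$ \cite[Ch.~13]{Taylor}.

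\begin{lemma}\label{local}
Under $\mathcal H_1$ there are functions $\cY=(\cU,\cZ)$ and $\dot\cY=(\dot\cU,\dot\cZ)$ of $t$ such that
\begin{align}
\cY&=\tau D_{11}\dot\cY+D_{12}\hat y(t),& \hat y(t+\tau)&=\tau D_{21}\dot\cY+D_{22}\hat y(t)-\tau d,\label{ap1}\\
\dot\cU&=\cG\mu(\cY)+\cA\eta+\cG\xi,& \dot\cZ&=\tfrac12(W(\cU),\dot\cU)+\zeta .\label{ap2}
\end{align}
For each $i\ge0$ they satisfy
\begin{gather*}
\|\partial_t^i(\cY-y(t+c\tau))\|_{\sigma-1/2}\le C\tau^{q+1},\qquad \|\dot\cU\|_0\le C,\qquad \|d\|_m\le C\tau^p,\qquad |\zeta|\le C\omega_p(0),\\
\|\partial_t^i\eta\|_\alpha\le C\omega_p(\alpha)\quad(0\le\alpha<\sigma),\qquad \|\xi\|_\alpha\le C\omega_p(\alpha)\quad(0\le\alpha<\vartheta).
\end{gather*}
\end{lemma}

\begin{proof}
\emph{Step 1: a formal expansion.} For fixed $h$, consider the equation
\[
\tilde u'=u'(t)+P\cG\big[\mu(\tilde y)-\mu(y(t))\big],\qquad \tilde z'=\tfrac12(W(\tilde u),\tilde u').
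\]
It is a smooth ODE on $X_{\vartheta-1/2}\times\R$, and $y$ solves it. Apply one step of the GLTD, with a formal step size $\varepsilon$, starting from $\hat y(t;\varepsilon)$. Write the stages and their derivatives as
\[
y(t+c\varepsilon)+\Phi,\qquad y'(t+c\varepsilon)+\Psi,\qquad\text{where }\ \Phi=\sum_k\varepsilon^k\Phi_k(t),\quad \Psi=\sum_k\varepsilon^k\Psi_k(t).
\]
Let $\cN_k$, $W_k$ and $V_k$ be the coefficients of $\varepsilon^k$ in
\[
\cN(y(t+c\varepsilon)+\Phi)-\cN(y(t+c\varepsilon)),\qquad W(u(t+c\varepsilon)+\Phi^u),\qquad u'(t+c\varepsilon)+\Psi^u,
\]
respectively. Superscripts $u$ and $z$ denote the two components. With $\mu^*_k=\cL\Phi_k^u+\cN_k$, the coefficients are determined recursively by
\begin{equation}\label{rec}
\Phi_k=\delta_ky^{(k)}+D_{11}\Psi_{k-1},\qquad \Psi_k^u=P\cG\mu^*_k,\qquad
\Psi_k^z=\frac12\sum_{i+j=k}(W_i,V_j)-\frac{c^k}{k!}z^{(k+1)} .
\end{equation}
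In particular, $\Phi_k=\Psi_k=0$ for $k\le q$.

\emph{Step 2: bounds on the coefficients.} We prove by induction on $k\ge q+1$ that
\begin{equation}\label{ind}
\tau^k\|\Phi_k\|_\alpha\le C\omega_k(\alpha)\quad(0\le\alpha<\sigma),\qquad \tau^k[\Phi_k^u]_\sigma\le C\tau^{q+1}.
\end{equation}
All bounds in this step are understood to hold for every time derivative as well, by Leibniz' rule. For $k=q+1$, \eqref{ind} is Lemma \ref{layer}. Suppose that it holds up to $k$.

The coefficient $\cN_k$ is a finite sum of terms $\mathcal M[\Phi_{k_1},\dots,\Phi_{k_j}]$ with $k_l\ge q+1$ and $k_1+\dots+k_j\le k$. By \eqref{om}, we have $\omega_i(\alpha)\omega_l(2)\le C\omega_{i+l}(\alpha)$ for $i,l\ge q+1$ and $\alpha\ge0$. So \eqref{tame} gives
\begin{equation}\label{Nk}
\tau^k\|\cN_k\|_\alpha\le C\omega_k(\alpha)\quad(0\le\alpha<\vartheta),\qquad \tau^k\|W_k\|_0\le C\omega_k(0).
\end{equation}
The second bound is trivial for the indices $k\le q$.

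We also have $\tau^k[\cN_k]_\vartheta\le C\tau^{q+1}$. For $k=q+1$ this is Lemma \ref{layer}, applied to $\cN_{q+1}=\delta_{q+1}\cN'(y)y^{(q+1)}$, which does not depend on $h$. For $k\ge q+2$ it follows from \eqref{PQ2} and \eqref{Nk}, since
\[
h^{-1/2}\omega_k(\vartheta-\tfrac12)=h^{-1/2}\tau^k+\tau^{q+1}h^{2b}\le2\tau^{q+1}.
\]
Consequently
\begin{equation}\label{muk}
\tau^k\|\mu^*_k\|_\alpha\le C\omega_k(\alpha+2b)\quad(0\le\alpha<\vartheta),\qquad \tau^k[\mu^*_k]_\vartheta\le C\tau^{q+1}.
\end{equation}
By \eqref{PQ}, the bound $\tau^k\|P\mu^*_k\|_\alpha\le C\omega_k(\alpha+2b)$ then holds for \emph{all} $\alpha\ge0$. The operator $\cG$ has order $2a-2b$, so \eqref{om} yields
\begin{equation}\label{Psik}
\tau^{k+1}\|\Psi_k^u\|_\alpha\le C\tau\omega_k(\alpha+2a)=C\omega_{k+1}(\alpha),\qquad\alpha\ge0 .
\end{equation}
As $Q\Psi_k^u=0$, the choice $\alpha=\sigma+\frac12$ gives $\tau^{k+1}[\Psi_k^u]_\sigma\le C\tau^{q+1}$. Furthermore $\tau^{j+1}\|V_j\|_0\le C\omega_{j+1}(0)$ for $j\le k$. With \eqref{rec} and \eqref{Nk} this gives $\tau^{k+1}|\Psi_k^z|\le C\omega_{k+1}(0)$. Now \eqref{rec} and Lemma \ref{layer} prove \eqref{ind} for $k+1$.

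\emph{Step 3: the residuals.} Put
\[
\dot\cY=y'(t+c\tau)+\sum_{k<p}\tau^k\Psi_k,
\]
and define $\cY$ and $d$ by \eqref{ap1}. By \eqref{Psik}, $\|\dot\cU\|_0\le C$. By \eqref{rec},
\[
\cY=y(t+c\tau)+\sum_{k\le p}\tau^k\Phi_k+R,
\]
where $R$ is the Taylor remainder of order $p+1$ in \eqref{delta}. It is $O(\tau^{p+1})$ in $X_{\sigma-1/2}\times\R$, with all its time derivatives. Together with \eqref{ind}, this gives the bound on $\cY-y(t+c\tau)$.

Since the GLTD has order $p$, the polynomial $\sum_{k<p}\varepsilon^{k+1}D_{21}\Psi_k$ cancels the Taylor polynomial of degree $p$ of
\[
\varepsilon D_{21}y'(t+c\varepsilon)+D_{22}\hat y(t;\varepsilon)-\hat y(t+\varepsilon;\varepsilon).
\]
This function does not depend on $h$, and $\tau d$ is its Taylor remainder at $\varepsilon=\tau$. Hence $\|d\|_m\le C\tau^p$.

Next expand $\cN(\cY)$ about $y(t+c\tau)$, and expand the derivatives of $\cN$ in $\tau$. The Taylor remainders and the terms containing $R$ are $O(\tau^p)$ in $X_{\vartheta-1/2}$. The terms of total degree at least $p$ are estimated as in \eqref{Nk}. Thus
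\begin{equation}\label{Nexp}
\cN(\cY)=\cN(y(t+c\tau))+\sum_{k<p}\tau^k\cN_k-\xi,\qquad \|\xi\|_\alpha\le C\omega_p(\alpha)\quad(0\le\alpha<\vartheta).
\end{equation}
For small $h$, the operator $\cL$ is invertible on the range of $Q$. Subtracting $\cG\mu(\cY)$ from $\dot\cU$ gives the first equation of \eqref{ap2} with
\[
\eta=\sum_{k<p}\tau^k\cL^{-1}Q\mu^*_k+\tau^p\Phi_p^u+R^u .
\]
For $\alpha<\sigma$, \eqref{PQ} and \eqref{muk} give $\tau^k\|\cL^{-1}Q\mu^*_k\|_\alpha\le C\tau^{q+1}h^{\sigma-\alpha}=C\tau^\gamma h^{-\alpha}$. With \eqref{ind}, this proves the bounds on $\eta$.

Finally, as in \eqref{Nexp}, $W(\cU)=\sum_{i<p}\tau^iW_i+O(\omega_p(0))$ in $L^2$. Up to $O(\tau^p)$, we have $\dot\cU=\sum_{j<p}\tau^jV_j$ and $\dot\cZ=\frac12\sum_{i+j<p}\tau^{i+j}(W_i,V_j)$. So, up to $O(\omega_p(0))$, the residual $\zeta$ consists of the terms $\tau^{i+j}(W_i,V_j)$ with $i,j<p\le i+j$. In each of them $i\ge1$, so it is at most $C(\tau^i+\tau^\gamma)(\tau^j+\tau^{\gamma-1})\le C\omega_p(0)$.
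\end{proof}

\subsection{Global error analysis}

We first estimate one step. For $e=(e^u,e^z)$, let $\tn e^2=\|e^u\|_{\alpha,G}^2+|e^z|_G^2$, where $\|\cdot\|_{\alpha,G}$ is the $G$-weighted $X_\alpha$ norm. This norm is equivalent to $\|e\|_\alpha$.

\begin{lemma}\label{step}
Let $\alpha\in\{0,m\}$ and $\theta\ge0$. Suppose that $E=\tau D_{11}\dot E+D_{12}e$ and $e^+=\tau D_{21}\dot E+D_{22}e+\tau d$, where
\[
\|\dot E^u+\cA E^u\|_{\alpha-a}\le C_1(|E^z|+\theta),\qquad |\dot E^z|\le C_1(\|\dot E^u\|_{\alpha-a}+\theta),\qquad \|d\|_\alpha\le C_1\theta .
\]
Then, for $\tau$ small depending on $C_1$,
\begin{equation}\label{stepest}
\|E\|_\alpha\le C_2\|e\|_\alpha+C\tau^{1/2}\theta,\qquad \tn{e^+}^2\le\tn e^2+C\tau\big(\|e\|_\alpha^2+\theta^2\big),
\end{equation}
where $C_2$ does not depend on $C_1$.
\end{lemma}

\begin{proof}
Let $f=\dot E^u+\cA E^u$. Then $E^u=(I+\tau D_{11}\cA)^{-1}D_{11}(K_1e^u+\tau f)$. An eigenvalue $\lambda$ of $\cA$ satisfies $1+\tau\lambda\ge\max\{1,\tau(1+\lambda)\}$. Moreover, $1+\lambda$ is comparable to the corresponding eigenvalue of $(1-\Delta)^a$. Hence Lemma \ref{alg}(ii) gives
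\[
\|E^u\|_\alpha+\tau^{1/2}\|E^u\|_{\alpha+a}\le C\big(\|e^u\|_\alpha+\tau^{1/2}\|f\|_{\alpha-a}\big),
\]
with $C$ independent of $C_1$. Also $|E^z|\le C(|e^z|+\tau|\dot E^z|)$, and the hypotheses imply
\[
|\dot E^z|\le C\big(\|E^u\|_{\alpha+a}+|E^z|+\theta\big).
\]
Combining these bounds and absorbing $C\tau^{1/2}|E^z|$ proves the first estimate.

By \eqref{as},
\[
\tn{e^+-\tau d}^2\le\tn e^2+2\tau\big[(E^u,\dot E^u)_{\alpha,H}+(E^z,\dot E^z)_H\big].
\]
For some $c_0>0$, the bracket is at most
\[
-c_0\|E^u\|_{\alpha+a}^2+C\|E^u\|_{\alpha+a}(|E^z|+\theta)+C(\|E\|_\alpha^2+\theta^2)\le C(\|e\|_\alpha^2+\theta^2).
\]
The second estimate follows from $\tn{e^+}^2\le(1+\tau)\tn{e^+-\tau d}^2+2\tau\tn d^2$.
\end{proof}

\begin{theorem}\label{main}
Let the GLTD be algebraically stable, with order $p$ and stage order $q$. Let the extrapolation be (E1) or (E2), and assume $\mathcal H_1$ and $\mathcal H_2$. Then, for sufficiently small $\tau$ and all $n\le K$, the SAV-GL scheme satisfies
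\begin{align}
\|y^{[n]}-\hat y(t_n)\|_m&\le C\tau^{\min\{p,\hat\nu\}}&&\text{in case (P)},\label{mainP}\\
\|y^{[n]}-\hat y(t_n)\|_0&\le C\tau^{\min\{p,\,\hat\nu,\,q+1+(4b+7)/(4a)\}}&&\text{in case (N)}.\label{mainN}
\end{align}
In both cases, $\|y^{[n]}-\hat y(t_n)\|_m$ and the stage errors $\|Y_n-y(t_n+c\tau)\|_m$ are $O(\tau^{\min\{p,\hat\nu,q+1\}})$.
\end{theorem}

\begin{proof}
With the functions of Lemma \ref{local} evaluated at $t_n$, put
\[
e_n=y^{[n]}-\hat y,\qquad E_n=Y_n-\cY,\qquad \dot E_n=\dot Y_n-\dot\cY,\qquad \bar E_n=\bar U_n-\cU .
\]
Then $E_n=\tau D_{11}\dot E_n+D_{12}e_n$ and $e_{n+1}=\tau D_{21}\dot E_n+D_{22}e_n+\tau d$, and
\begin{align}
\dot E_n^u+\cA E_n^u&=\cG\big[E_n^zW(\bar U_n)+\cZ\,(W(\bar U_n)-W(\cU))-\xi\big]-\cA\eta,\label{eu}\\
\dot E_n^z&=\tfrac12(W(\bar U_n),\dot E_n^u)+\tfrac12(W(\bar U_n)-W(\cU),\dot\cU)-\zeta .\label{ez}
\end{align}

Applied to the values $\cU(t_j)$ and $\hat u(t_j)$, both extrapolation rules give $\cU(t_n)+O(\tau^{\hat\nu})$ in $X_m$. For (E1) the reason is that $\cU=u(t+c\tau)+O(\tau^{q+1})$. For (E2) the reason is that $\partial_t^\nu\cU$ is bounded. Using $\mathcal H_2$ for $n<n_0$, we get
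\begin{equation}\label{ext}
\|\bar E_n\|_\alpha\le C\Big(\max_{j\le n}\big(\|E_j\|_\alpha+\|e_j\|_\alpha\big)+\tau^\kappa\Big),\qquad\alpha\in\{0,m\}.
\end{equation}
For $n\ge n_0$, the term $E_n$ is not needed on the right.

\emph{Step 1: the estimate in $X_m$.} Let $\rho=\tau^\kappa+\omega_p(m+a)$. Choose $R_0$ larger than $1+\sup\|\cU\|_m$ and than the bound on $\|\bar U_n\|_m$ in $\mathcal H_2$. Suppose that $\|\bar U_j\|_m\le R_0$ for all $j\le n$. Since $a\le2b$, the operator $\cG$ maps $X_\alpha$ to $X_{\alpha-a}$. Since $a\le m$, we have
\[
|(W(\bar U_j),v)|\le C\|v\|_{-a}.
\]
Also $\|\cA\eta\|_{m-a}+\|\xi\|_m+|\zeta|+\|d\|_m\le C\rho$. So by \eqref{eu} and \eqref{ez}, Lemma \ref{step} applies at each step $j\le n$, with $\alpha=m$ and $\theta_j=\|\bar E_j\|_m+\rho$.

Let $M_j=\max_{i\le j}\|e_i\|_m$. Insert \eqref{ext} into the first estimate of \eqref{stepest}, take the maximum over the steps up to $j$, and absorb the stage errors using the factor $\tau^{1/2}$. This gives
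\[
\|E_j\|_m+\theta_j\le C(M_j+\rho).
\]
Summing the second estimate of \eqref{stepest} then yields $M_{j+1}^2\le C\rho^2+C\tau\sum_{i\le j}M_i^2$. By Gronwall's inequality,
\[
M_{n+1}+\max_{j\le n}\|E_j\|_m\le C\rho,
\]
with $C$ independent of $n$. If $n+1\ge n_0$, then \eqref{ext} gives $\|\bar E_{n+1}\|_m\le C\rho\le1$. Thus $\|\bar U_{n+1}\|_m\le R_0$ in any case, and by induction the estimate holds for all $n$.

In case (P), $\rho\le3\tau^\kappa$. In case (N), $\omega_p(m+a)\le\tau^p+\tau^{q+1}$. This proves every assertion except \eqref{mainN}.

\emph{Step 2: the estimate in $L^2$.} We remove the term $\cA\eta$ from \eqref{eu}. Apply Lemma \ref{alg}(iii) to each eigenfunction coefficient of $\eta(t)$, with $x=\tau\lambda$, where $\lambda$ is the eigenvalue of $\cA$. Call the resulting functions $e_\circ^u$, $E_\circ^u$ and $\tau\dot E_\circ^u$. Define $e_\circ^z$, $E_\circ^z$ and $\dot E_\circ^z$ by applying the functional $\frac12(W(u(t)),\cdot)$ to each entry of $e_\circ^u$, $E_\circ^u$ and $\dot E_\circ^u$. Then
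\[
E_\circ=\tau D_{11}\dot E_\circ+D_{12}e_\circ,\qquad e_\circ=\tau D_{21}\dot E_\circ+D_{22}e_\circ,\qquad \dot E_\circ^u+\cA E_\circ^u=-\cA\eta .
\]
By Lemmas \ref{alg} and \ref{local} and by \eqref{om},
\[
\|e_\circ\|_0+\|\partial_te_\circ\|_0+\|E_\circ\|_0+\tau\|\dot E_\circ\|_0\le C\big(\omega_p(0)+\tau\omega_p(2a)\big)\le C\tau^\kappa .
\]

Subtract these functions, evaluated at $t_n$, from $e_n$, $E_n$ and $\dot E_n$, and mark the differences by a prime. The primed quantities satisfy the two linear relations of Lemma \ref{step}, with
\[
d'=d-\frac{e_\circ(t_{n+1})-e_\circ(t_n)}{\tau}=O(\tau^\kappa)\quad\text{in }L^2\times\R .
\]
The function $\dot E_n'^u+\cA E_n'^u$ equals the right side of \eqref{eu} without the term $-\cA\eta$. Equation \eqref{ez} becomes
\[
\dot E_n'^z=\tfrac12(W(\bar U_n),\dot E_n'^u)+\tfrac12\big(W(\bar U_n)-W(u(t_n)),\dot E_\circ^u\big)+\tfrac12(W(\bar U_n)-W(\cU),\dot\cU)-\zeta .
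\]
By Step 1, $\bar U_n$ is bounded in $X_m$, so we may use the Lipschitz continuity of $W$ in $L^2$. Since $\kappa\ge1$, the second term on the right is at most
\[
C(\|\bar E_n\|_0+\tau)\tau^{\kappa-1}\le C(\|\bar E_n\|_0+\tau^\kappa).
\]
Hence Lemma \ref{step} applies to the primed quantities, with $\alpha=0$ and $\theta_n=\|\bar E_n\|_0+\tau^\kappa$. The bound \eqref{ext} remains true with primed errors on the right. The Gronwall argument of Step 1 now gives
\begin{equation}\label{all}
\|e_n\|_0+\|E_n\|_0+\|\bar E_n\|_0\le C\tau^\kappa ,
\end{equation}
which contains \eqref{mainN}.
\end{proof}

\begin{remark}\label{start}
For fixed $y^{[n]}$, consider the map $\bar U_n\mapsto U_n$ defined by one linear solve. Lemma \ref{step}, with $\alpha=m$ and $\theta=0$, shows that it preserves the ball of radius $C_2\|y^{[n]}\|_m$. Applied to the difference of two solutions, with $e=0$, the lemma shows that the map has Lipschitz constant $C\tau^{1/2}$ on this ball. So $2p$ iterations from zero give a value $\bar U_n$ as required in $\mathcal H_2$. The fixed point is the nonlinear starting step of \cite{TT}, which is also admissible. For (E1) one may instead prescribe $y^{[n]}$, $n\le n_0$, and $U_n$, $n<n_0$, with errors $O(\tau^\kappa)$ in $X_m$. The proof then starts at $n=n_0$.
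\end{remark}

\subsection{Applications to RK methods}

For an RK method one simply takes $y^{[0]}=y(0)$. Theorem \ref{main} gives the following orders for (E2) with $\nu=p$. The last row refers to the algebraically stable fourth-order diagonally implicit method with three stages used in \cite{GZW}, which has $q=1$.
\begin{center}\small
\begin{tabular}{lcccc}
\toprule
method & order in \cite{TT} & (P) & (N), Allen-Cahn & (N), Cahn-Hilliard\\ \midrule
Gauss, $s\ge2$ & $s$ & $2s$ & $\min\{2s,s+\frac{15}4\}$ & $\min\{2s,s+\frac{19}8\}$\\[2pt]
Radau IIA & $s$ & $2s-1$ & $\min\{2s-1,s+\frac{15}4\}$ & $\min\{2s-1,s+\frac{19}8\}$\\[2pt]
Lobatto IIIC, $s\ge3$ & not covered & $2s-2$ & $\min\{2s-2,s+\frac{11}4\}$ & $\min\{2s-2,s+\frac{11}8\}$\\[2pt]
diagonally implicit & $1$ & $4$ & $4$ & $\frac{27}8$\\ \bottomrule
\end{tabular}
\end{center}
The Lobatto IIIC methods with $s\ge3$ are not diagonally stable \cite[IV.14]{HW}. With (E1) and $\nu=s+1$, the Gauss and Radau IIA schemes with $s\ge2$ have order $s+1$. This is the order reported in \cite[Remark 4.6]{TT}.

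\section{Sharpness of the estimates}\label{s5}

In this section the GLTD is an algebraically stable RK method. We write $u^n=u^{[n]}$ and $\mathbf 1=(1,\dots,1)^T$. The Gauss and Radau IIA schemes cannot exceed order $p$, because for $F=0$ they reduce to Pad\'e approximations of the exponential. It remains to examine the other two entries of \eqref{kappa}. We take $\cL=-\Delta$, $F(u)=\frac14(u^2-1)^2$ and $C_0>0$, and assume $\mathcal H_2$.

\subsection{The extrapolation}

\begin{theorem}\label{low1}
Consider case (P) with $\cG=-I$, a spatially constant solution with $0<u(0)<1$, and spatially constant starting values. Suppose that either
\begin{itemize}
\item[(a)] (E2) is used with $\nu<p$; or
\item[(b)] the method is Gauss or Radau IIA with $s+1<p$, and $\bar U_{n,i}$ is the value at $1+c_i$ of the polynomial through the points $(0,u^{n-1})$ and $(c_j,U_{n-1,j})$, $j=1,\dots,s$.
\end{itemize}
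Then $\max_n\|y^{[n]}-y(t_n)\|_0\ge c_0\tau^{\hat\nu}$ for some $c_0>0$ and all small $\tau$. Here $\hat\nu=\nu$ in (a) and $\hat\nu=s+1$ in (b).
\end{theorem}

\begin{proof}
All quantities are constant in space. Suppose that $\max_n\|e_n\|_0=o(\tau^{\hat\nu})$ along some sequence $\tau\to0$. By Step 1 of the proof of Theorem \ref{main}, $\theta_n=O(\tau^{\hat\nu})$. So \eqref{stepest} gives $E_n=o(\tau^{\hat\nu})$. We claim that, for $n\ge n_0$,
\[
\bar E_n=\tau^{\hat\nu}u^{(\hat\nu)}(t_n)\,\mathbf v+o(\tau^{\hat\nu}),\qquad\text{with }\ D_{21}\mathbf v\ne0 .
\]
In case (a) this holds with $\mathbf v=-\mathbf 1$.

In case (b), let $\varpi(x)=\prod_j(x-c_j)$ and $\Lambda(x)=-\frac1{s!}\int_0^x\varpi$. The collocation conditions give $\delta_{s+1,i}=\Lambda(c_i)$. So, up to $o(\tau^{s+1})$, the interpolated data are values of
\[
x\mapsto u(t_{n-1}+x\tau)+\tau^{s+1}u^{(s+1)}(t_{n-1})\Lambda(x).
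\]
Since $\Lambda$ has leading coefficient $-1/(s+1)!$, this function is a polynomial of degree at most $s$, up to $O(\tau^{s+2})$. Hence $\mathbf v_i=\Lambda(1+c_i)-\Lambda(c_i)$. The quadrature rule is exact in degree $s+1$. Therefore $\Lambda(1)=0$, and
\[
D_{21}\Lambda(c)=\int_0^1\Lambda\,dx=-\frac1{s!}\int_0^1(1-x)\varpi\,dx=0 .
\]
Also $\Lambda(1+c_i)<0$, because $\varpi>0$ on $(1,\infty)$. The weights are positive, so $D_{21}\mathbf v<0$. This proves the claim.

By \eqref{eu}, $\dot E_n^u=-zW'(u)\bar E_n+o(\tau^{\hat\nu})$. Sum the relations $e_{n+1}-e_n=\tau D_{21}\dot E_n+\tau d$, divide by $\tau^{\hat\nu}$, and let $\tau\to0$. We obtain
\[
\int_0^tzW'(u)u^{(\hat\nu)}\,dt'=0\qquad\text{for all }t\le T .
\]
The function $u$ is analytic, bounded and strictly increasing on $[0,\infty)$, so $u^{(\hat\nu)}\not\equiv0$. On constants, $W$ is a nonconstant analytic function, so $W'(u(t))\not\equiv0$. The integrand is therefore a nonzero analytic function, which is a contradiction.
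\end{proof}

\subsection{The boundary}

Let $\psi(x)=D_{21}(I+xD_{11})^{-1}\delta_{q+1}$. For the Gauss and Radau IIA methods, $\psi\not\equiv0$. Indeed, the simplifying assumption $D(s-1)$ \cite[IV.5]{HW} gives $(D_{21}D_{11}^j)_i=(D_{21})_i(1-c_i)^j/j!$ for $j<s$. These rows span $\R^s$, and $\delta_{s+1,1}=\Lambda(c_1)\ne0$.

\begin{theorem}\label{low2}
Let $\Omega$ be the unit disk. Let $\cG=-I$ and $\gamma=q+\frac{15}4$, or let $\cG=\Delta$ and $\gamma=q+\frac{19}8$. Suppose that $\psi\not\equiv0$ and $p>\gamma$, and that (E2) is used with $\nu>\gamma$. Then there are a solution satisfying $\mathcal H_1$ and a constant $c_0>0$ such that
\[
\|u^n-u(t_n)\|_0+\|u^{n+1}-u(t_{n+1})\|_0\ge c_0\tau^\gamma
\]
for all small $\tau$ and all $n<K$.
\end{theorem}

\begin{proof}
Here $b=1$, $\sigma=11/2$ and $\kappa=\gamma$. Define
\[
\chi(t)=\cL u^{(q+1)}+\cN'(y)y^{(q+1)} .
\]
This function is smooth and satisfies $\dn\chi=0$.

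\emph{Step 1: a solution with $\int_{\partial\Omega}\dn\Delta\chi\ne0$.} Let $\varphi$ be a nonradial Neumann eigenfunction of $-\Delta$. Solve the equation from $u(-1)=1+\varepsilon\varphi$, and let $J=[-\frac12,T+1]$. We use parabolic regularity and smooth dependence on the initial value \cite[Ch.~3]{Henry}. For small $\varepsilon$, the solution is smooth on $\bar\Omega\times J$, and
\[
v:=u-1=\varepsilon e^{-\lambda(t+1)}\varphi+O(\varepsilon^2)
\]
in every $C^k$ norm, with some $\lambda>0$. Differentiating $\cN$ gives
\[
\cN'(y)y^{(q+1)}=F''(u)u^{(q+1)}+\Big(\frac{z^{(q+1)}}z-\frac{(F'(u),u^{(q+1)})}{2z^2}\Big)F'(u).
\]
The last term is $O(\varepsilon^3)$. Since $F'(u)=2v+3v^2+v^3$, it follows that
\begin{align*}
\chi&=\partial_t^{q+1}\mu-3\big[\partial_t^{q+1}(v^2)-2v\,v^{(q+1)}\big]+O(\varepsilon^3)\\
&=\partial_t^{q+1}\mu-3(2^{q+1}-2)(-\lambda)^{q+1}\varepsilon^2e^{-2\lambda(t+1)}\varphi^2+O(\varepsilon^3).
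\end{align*}
We have $\dn\Delta\mu=0$. For $\cG=\Delta$ this is because $\Delta\mu=u_t$. For $\cG=-I$ it is because $\mu=-u_t$ and $\dn\Delta u=0$. A calculation in polar coordinates gives $\dn\Delta(\varphi^2)=-4|\nabla\varphi|^2$ on the unit circle. This function does not vanish identically, as $\varphi$ is not radial. So for a fixed small $\varepsilon$, the integral $\int_{\partial\Omega}\dn\Delta\chi(t)$ is bounded away from zero on $[0,T]$.

\emph{Step 2: the frequencies of size $1/h$.} Choose $0<x_1<x_2$ such that $\psi$ has no zero in $[x_1,x_2]$. Let $\Pi$ be the spectral projection onto $\{x_1\le\tau\cA\le x_2\}$. The normalized radial eigenfunctions are
\[
\varphi_l=\frac{J_0(j_l|x|)}{\sqrt\pi J_0(j_l)},
\]
where $j_l=\pi l+O(1)$ are the positive zeros of the derivative of the Bessel function $J_0$. They equal $\pi^{-1/2}$ on $\partial\Omega$. Green's formula gives
\[
j_l^4(\chi,\varphi_l)=(\Delta^2\chi,\varphi_l)-\pi^{-1/2}\int_{\partial\Omega}\dn\Delta\chi .
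\]
The first term on the right tends to zero as $l\to\infty$, uniformly in $t$. The range of $\Pi$ contains at least a constant times $h^{-1}$ of the $\varphi_l$, and for these $j_l$ is comparable to $h^{-1}$. Hence, for some $c_1>0$,
\begin{equation}\label{band}
\|\Pi\chi(t)\|_0\ge c_1h^{7/2}.
\end{equation}

\emph{Step 3: one step of the scheme.} Put $\epsilon_n=u^n-u(t_n)$, $B=\dot U_n-u'(t_n+c\tau)$ and $\Xi=Z_nW(\bar U_n)-\cN(y(t_n+c\tau))$. Let $\Gamma$ be the $u$-component of the left side of \eqref{delta} at $t_n$. Then $U_n-u(t_n+c\tau)=\mathbf 1\epsilon_n+\tau D_{11}B+\Gamma$, and so
\[
(I+\tau D_{11}\cA)B=-\mathbf 1\cA\epsilon_n+\cG(\cL\Gamma+\Xi),\qquad \epsilon_{n+1}=\epsilon_n+\tau D_{21}B+O(\tau^{p+1}).
\]
By \eqref{all}, $Z_nW(\bar U_n)-\cN(\cY)$ is $O(\tau^\gamma)=O(\tau^{q+1}h^{11/2})$ in $L^2$. By \eqref{Nk} and \eqref{Nexp}, the function
\[
\cL\Gamma+\cN(\cY)-\cN(y(t_n+c\tau))-\tau^{q+1}\delta_{q+1}\chi(t_n)
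\]
has $X_3$ norm at most $C\omega_{q+2}(3)\le C\tau^{q+1}h^2$. Since $\|\Pi w\|_0\le Ch^3\|w\|_3$, we get
\[
\Pi(\cL\Gamma+\Xi)=\tau^{q+1}\delta_{q+1}\Pi\chi(t_n)+O(\tau^{q+1}h^5)\quad\text{in }L^2 .
\]
On the range of $\Pi$, the operator $-\tau\cG$ is comparable to $h^2$. With the bounded function $S(x)=1-xD_{21}(I+xD_{11})^{-1}\mathbf 1$, we conclude that
\[
\Pi\big(\epsilon_{n+1}-S(\tau\cA)\epsilon_n\big)=\tau^{q+2}\psi(\tau\cA)\cG\,\Pi\chi(t_n)+O(\tau^{q+1}h^7+\tau^{p+1}).
\]
By \eqref{band}, the first term on the right has norm at least a positive constant times $\tau^{q+1}h^{11/2}=\tau^\gamma$. The remainder is $o(\tau^\gamma)$. This proves the theorem.
\end{proof}

Thus, for the Gauss and Radau IIA schemes with (E2), the worst-case order is exactly $\kappa$ when $\nu\ge p$. On the disk the Gauss scheme loses its classical order for the Allen-Cahn equation precisely when $s\ge4$, and for the Cahn-Hilliard equation precisely when $s\ge3$.

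\section{Spatial discretization}\label{s6}

In case (P), let $I_N$ be trigonometric interpolation on an odd number $N$ of points in each direction. The Fourier collocation version of the scheme is \eqref{gl}, \eqref{sav} with data in the range of $I_N$ and with $W$ replaced by
\[
W_N(v)=I_NF'(v)\Big(\int_\Omega I_NF(v)\,dx+C_0\Big)^{-1/2}.
\]
Theorem \ref{energy} holds for it with the same proof. An error estimate for fully discrete SAV-GL schemes was left open in \cite{TT}.

\begin{corollary}
Let $j\ge1$. Assume $\mathcal H_1$, and $\mathcal H_2$ with $\tau^\kappa$ replaced by $\tau^\kappa+N^{-j}$. For small $\tau$ and large $N$, with no relation between them, the fully discrete scheme satisfies
\[
\|y^{[n]}-\hat y(t_n)\|_m\le C\big(\tau^{\min\{p,\hat\nu\}}+N^{-j}\big).
\]
\end{corollary}

\begin{proof}
The interpolation error satisfies $\|v-I_Nv\|_m\le CN^{-i}\|v\|_{m+i}$ for $i\ge0$ \cite[Ch.~5]{CHQZ}. Hence $W_N$ is bounded and Lipschitz on bounded subsets of $X_m$, uniformly in $N$. Choose $\vartheta>m+j$, so that $\cU$ is bounded in $X_{m+j}$. Then
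\[
\|W_N(\bar U_n)-W(\cU)\|_m\le C(\|\bar E_n\|_m+N^{-j}).
\]
Equations \eqref{eu} and \eqref{ez} hold with $W_N(\bar U_n)$ in place of $W(\bar U_n)$. So Step 1 of the proof of Theorem \ref{main} applies with $\rho+N^{-j}$ in place of $\rho$.
\end{proof}

\section{Conclusions}\label{s7}

Algebraic stability alone makes the SAV-GL schemes uniquely solvable, energy stable and convergent. With the usual extrapolation their order is $\min\{p,q+1,\nu\}$. Extrapolating each stage from its own past values restores the classical order for periodic problems, at the cost of storing $\nu$ stage vectors. A curved Neumann boundary limits the order to $q+\frac{15}4$ for the Allen-Cahn equation and to $q+\frac{19}8$ for the Cahn-Hilliard equation, and both limits are attained.

The analysis assumes smooth solutions, a constant step size, and operators $\cL$ and $\cG$ that are polynomials in the Laplacian. The constants depend on the final time and on the model parameters. The lower bounds are proved for RK methods, so a particular multivalue method may still do better than the general estimate.

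\end{document}
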